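\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[An elementary proof of a Waring theorem]{An elementary proof of a Waring theorem for matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an algebraically closed field of characteristic $0$. We show by a direct substitution that every nonconstant noncommutative polynomial $f$ over $F$ of degree less than $2n$ has a value in $M_n(F)$ with $n$ distinct eigenvalues. This gives a short, self-contained proof of the theorem of Brešar and Šemrl on writing trace zero matrices as linear combinations of three values of $f$. It also shows that two values suffice, and it replaces their condition $\deg f\le n+1$ by the optimal condition $\deg f<2n$.
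\end{abstract}

\maketitle

\section{Introduction}

Waring problems ask how many values of a given map are needed to represent an arbitrary element. For a nontrivial word map on a large finite non-abelian simple group, Shalev \cite{Sh} showed that three factors are enough, and Larsen, Shalev, and Tiep \cite{LST} lowered this number to two. The corresponding problem for noncommutative polynomials on matrix algebras goes back to \cite{B, BS1} and is surveyed in \cite{BM}.

Let $f$ be a noncommutative polynomial of degree $m\ge 1$ over an algebraically closed field $F$ of characteristic $0$. Brešar and Šemrl \cite[Theorem 3.1]{BS2} proved that if $n\ge 2$ and $n\ge m-1$, then each trace zero matrix in $M_n(F)$ has the form
$$\alpha_1A_1+\alpha_2A_2+\alpha_3A_3,$$
where the $A_i$ are values of $f$ and the $\alpha_i$ are any prescribed nonzero scalars with sum $0$. Their proof starts from a value of $f$ with distinct eigenvalues in a prime size $p\le n$. The existence of this value rests on Bertrand's postulate, on degree bounds for identities and central polynomials, and on the division algebra of generic matrices. A decomposition theorem, proved through seven lemmas, then bridges the gap between $p$ and $n$. Later, Brešar and Volčič \cite{BV} combined blocks of two prime sizes to obtain $n$ distinct eigenvalues, and hence two summands, for all large $n$, even for rational functions. They also use the division algebra of generic matrices. Their bound on $n$ is quadratic in $m$ \cite[Corollary 2.11]{BV}, so their result does not contain that of \cite{BS2}. Eigenvalues of rational functions are studied further in the recent preprint \cite{E}; we have seen only excerpts of it and claim no priority over it.

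We will obtain $n$ distinct eigenvalues whenever $m<2n$. The theorem of Brešar and Šemrl then follows in a few lines, in this larger range and with any number $s\ge2$ of summands. The proof uses no primes, no division algebras, and no results on polynomial identities, and the decomposition theorem is no longer needed. We substitute for each variable a diagonal matrix plus $t$ times a weighted cyclic shift, and look at the lowest power of $t$ in the result. This gives a value with distinct eigenvalues in one size, and an invertible value in every size from that one on. The remaining eigenvalues can then be added one at a time.

Several of the devices we use have appeared before. Lemma \ref{stair} is a variant of the classical staircase argument showing that $M_n(F)$ has no identities of degree less than $2n$ (see \cite[Section 1.4]{Ro}). Expansions like \eqref{expand}, and their first nonzero term, are familiar from work on images of polynomials in upper triangular matrices \cite{C, GM, PP}. Rowen and Vishne \cite{RV} substitute (non-cyclic) weighted shifts, and they estimate the transcendence degree of the eigenvalues by an induction that sets the last row and column to zero. Discriminants and direct sums are used in \cite{BV}. The passage from distinct eigenvalues to trace zero matrices comes from \cite{B, BS1}; see also \cite[Lemma 3.1]{BV}. What we add is the idea of closing the staircase into a cycle (Lemma \ref{cycle}), which supplies both the base and the step of an induction on the size.

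The result on eigenvalues is proved in Section 2, and the Waring theorem is deduced from it in Section 3. Neither proof depends on any of the works cited.

\section{A result on eigenvalues}

Throughout, $F$ is an algebraically closed field of characteristic $0$, and $F\langle X_1,\dots,X_d\rangle$ is the algebra of polynomials over $F$ in $d$ noncommuting variables. For such a polynomial $f$ we write
$$f(M_n(F))=\{f(C_1,\dots,C_d)\mid C_1,\dots,C_d\in M_n(F)\}.$$

\begin{theorem}\label{eig}
Let $f\in F\langle X_1,\dots,X_d\rangle$ have degree $m$, where $1\le m<2n$. Then $f(M_n(F))$ contains a matrix with $n$ distinct eigenvalues.
\end{theorem}

For $A\in M_k(F)$, let $\disc A$ be the discriminant of the characteristic polynomial of $A$ (equal to $1$ if $k=1$). It is a polynomial in the entries of $A$, and it is nonzero exactly when $A$ has $k$ distinct eigenvalues. We will repeatedly use that, as $F$ is infinite, for finitely many nonzero commutative polynomials over $F$ there is a point at which none of them vanishes.

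Fix $f$ as in the theorem. Let $t$, $x_{i,l}$, $y_{i,l}$, where $1\le i\le d$ and $l\ge0$, be commuting indeterminates, and put
$$z_l=(x_{1,l},\dots,x_{d,l},y_{1,l},\dots,y_{d,l}).$$
Consider the free module with basis $e_0,e_1,\dots$ over the ring of polynomials in these indeterminates, and define linear operators $Y_1,\dots,Y_d$ on it by
\begin{equation}\label{shift}
Y_ie_l=x_{i,l}\,e_l+t\,y_{i,l}\,e_{l+1}.
\end{equation}
When a product of the $Y_i$ is applied to a basis vector and expanded, each factor either \emph{stays} at the current basis vector and contributes an $x$, or \emph{moves} to the next one and contributes $t$ times a $y$. A term that starts at $e_l$ and makes $j$ moves is $t^je_{l+j}$ times a monomial in $z_l,\dots,z_{l+j}$, and a change of $l$ merely shifts the subscripts. Hence there are polynomials $p_0,\dots,p_m$ over $F$, independent of $l$, such that
\begin{equation}\label{expand}
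f(Y_1,\dots,Y_d)\,e_l=\sum_{j=0}^m t^j\,p_j(z_l,\dots,z_{l+j})\,e_{l+j}.
\end{equation}

\begin{lemma}\label{stair}
The polynomial $p_{\lfloor m/2\rfloor}$ is nonzero.
\end{lemma}

\begin{proof}
Choose a word $w=X_{i_m}\cdots X_{i_2}X_{i_1}$ that occurs in $f$ with a coefficient $\gamma\ne0$. Starting at $e_0$, let its factors alternately stay and move. This makes $\lfloor m/2\rfloor$ moves and produces the monomial
$$\mu=x_{i_1,0}\;y_{i_2,0}\;x_{i_3,1}\;y_{i_4,1}\cdots\qquad(m\text{ factors}).$$
Now, any term of any word applied to $e_0$ collects its variables in the following order: some (possibly none) of the form $x_{*,0}$, then one $y_{*,0}$, then some $x_{*,1}$, then one $y_{*,1}$, and so on. Since $\mu$ has at most one factor $x_{*,l}$ for each $l$, its factors can only be collected in the order displayed. This order determines both the word and the pattern of stays and moves. Thus $\mu$ arises just once, and its coefficient in $p_{\lfloor m/2\rfloor}(z_0,\dots,z_{\lfloor m/2\rfloor})$ is $\gamma$.
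\end{proof}

Let $r$ be the smallest index with $p_r\ne0$. By Lemma \ref{stair}, $r\le m/2<n$.

\begin{lemma}\label{cycle}
For every $k\ge r+1$, the set $f(M_k(F))$ contains an invertible matrix. For $k=r+1$, it contains a matrix with $k$ distinct eigenvalues.
\end{lemma}

\begin{proof}
Read the subscript $l$ in $e_l$, $x_{i,l}$, $y_{i,l}$, and $z_l$ modulo $k$. Then \eqref{shift} defines $k\times k$ matrices $Y_1,\dots,Y_d$. Formula \eqref{expand} still holds, with the same $p_j$, because it was obtained just by applying \eqref{shift} repeatedly. Put
$$c_l=p_r(z_l,\dots,z_{l+r}),\qquad l=0,\dots,k-1.$$
The subscripts $l,\dots,l+r$ are distinct modulo $k$, so $c_l$ is $p_r$ with its variables renamed, and is therefore a nonzero polynomial. Give $z_0,\dots,z_{k-1}$ values in $F^{2d}$ for which all the $c_l$ are nonzero. By \eqref{expand} and the minimality of $r$,
$$f(Y_1,\dots,Y_d)=t^rB(t),$$
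where $B(t)\in M_k(F[t])$ satisfies
$$B(0)e_l=c_l\,e_{l+r}.$$
Thus $B(0)$ permutes the basis vectors up to nonzero scalars, so $\det B(0)\ne0$. Hence $\det B(\tau)\ne0$ for some nonzero $\tau\in F$, and $\tau^rB(\tau)$ is an invertible matrix in $f(M_k(F))$.

If $k=r+1$, then $B(0)e_l=c_le_{l-1}$, so the permutation is a single $k$-cycle. The characteristic polynomial of $B(0)$ is then $\lambda^k-c_0c_1\cdots c_{k-1}$, which has $k$ distinct roots since $F$ has characteristic $0$. Thus $\disc B(0)\ne0$. Hence $\disc B(\tau)\ne0$ for some nonzero $\tau\in F$, and $\tau^rB(\tau)\in f(M_k(F))$ has $k$ distinct eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eig}]
Subtracting a constant from $f$ translates all eigenvalues by the same amount, so we may assume that $f$ has constant term $0$. We show by induction that $f(M_k(F))$ contains a matrix with $k$ distinct eigenvalues for every $k\ge r+1$, and so in particular for $k=n$. The case $k=r+1$ is part of Lemma \ref{cycle}.

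Suppose the claim holds for some $k\ge r+1$. Regard $\disc f(C_1,\dots,C_d)$ and $\det f(C_1,\dots,C_d)$ as polynomials in the entries of $C_1,\dots,C_d\in M_k(F)$. The first is nonzero by the induction hypothesis, and the second by Lemma \ref{cycle}. We can therefore choose the $C_i$ so that $f(C_1,\dots,C_d)$ has $k$ distinct \emph{nonzero} eigenvalues. Adding a zero row and column to each $C_i$, we obtain the value
$$
f\left(\begin{bmatrix}C_1&0\\0&0\end{bmatrix},\dots,\begin{bmatrix}C_d&0\\0&0\end{bmatrix}\right)
=\begin{bmatrix}f(C_1,\dots,C_d)&0\\0&0\end{bmatrix},
$$
which has $k+1$ distinct eigenvalues.
\end{proof}

The degree bound is optimal for every $n\ge2$.

\begin{example}\label{sharp}
By the Amitsur--Levitzki theorem \cite{AL}, the polynomial
$$\sum_{\sigma\in S_{2n}}\operatorname{sgn}(\sigma)X_{\sigma(1)}\cdots X_{\sigma(2n)}$$
of degree $2n$ vanishes identically on $M_n(F)$. So, for $n\ge 2$, neither Theorem \ref{eig} nor Theorem \ref{main} below extends to $m=2n$.
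\end{example}

\section{Main theorem}

If $n\ge2$ and $n\ge m-1$, then $m\le n+1<2n$. The theorem of Brešar and Šemrl \cite[Theorem 3.1]{BS2} is therefore contained in the case $s=3$ of the following result.

\begin{theorem}\label{main}
Let $F$ be an algebraically closed field of characteristic $0$, and let $f\in F\langle X_1,\dots,X_d\rangle$ have degree $m$, where $1\le m<2n$. Suppose that $s\ge2$ and that $\alpha_1,\dots,\alpha_s\in F$ are nonzero and have sum $0$. Then for each $T\in M_n(F)$ of trace zero there are $A_1,\dots,A_s\in f(M_n(F))$ with
$$T=\alpha_1A_1+\dots+\alpha_sA_s.$$
\end{theorem}

Besides Theorem \ref{eig}, we use two standard facts, which we recall with their proofs.

\begin{enumerate}
\item[(I)] The set $f(M_n(F))$ is closed under similarity. Indeed, conjugating all the arguments of $f$ by an invertible matrix conjugates its value by the same matrix.

\item[(II)] A matrix $T\in M_n(F)$ of trace zero is similar to a matrix with zero diagonal. This is clear if $T=0$, and so in particular if $n=1$. If $T\ne0$, then $T$ is not scalar, as $F$ has characteristic $0$. Hence $v$ and $Tv$ are linearly independent for some vector $v$. In a basis beginning with $v,Tv$, the matrix of $T$ has the form $\left[\begin{smallmatrix}0&*\\ *&T'\end{smallmatrix}\right]$, where $T'\in M_{n-1}(F)$ has trace zero. By induction, $ST'S^{-1}$ has zero diagonal for some invertible $S$, and it remains to conjugate by $\left[\begin{smallmatrix}1&0\\0&S\end{smallmatrix}\right]$.
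\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
By (I) and (II), we may assume that $T=L+U$, with $L$ strictly lower triangular and $U$ strictly upper triangular. By Theorem \ref{eig} and (I), there is a diagonal matrix $D\in f(M_n(F))$ whose diagonal entries are distinct. Put
$$A_1=D+\alpha_1^{-1}L,\qquad A_2=D+\alpha_2^{-1}U,\qquad A_i=D\quad(3\le i\le s).$$
Each $A_i$ is triangular and has the same $n$ distinct eigenvalues as $D$. It is thus similar to $D$, and lies in $f(M_n(F))$ by (I). Finally,
\[
\alpha_1A_1+\dots+\alpha_sA_s=(\alpha_1+\dots+\alpha_s)D+L+U=T.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} S.\,A. Amitsur, J. Levitzki, Minimal identities for algebras, \emph{Proc. Amer. Math. Soc.} \textbf{1} (1950), 449--463.

\bibitem{B} M. Brešar, Commutators and images of noncommutative polynomials, \emph{Adv. Math.} \textbf{374} (2020), 107346.

\bibitem{BM} M. Brešar, C. Martínez, Waring problems across algebra, arXiv:2603.07033.

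\bibitem{BS1} M. Brešar, P. Šemrl, The Waring problem for matrix algebras, \emph{Israel J. Math.} \textbf{253} (2023), 381--405.

\bibitem{BS2} M. Brešar, P. Šemrl, The Waring problem for matrix algebras, II, \emph{Bull. London Math. Soc.} \textbf{55} (2023), 1880--1889; arXiv:2302.05106.

\bibitem{BV} M. Brešar, J. Volčič, Matrix evaluations of noncommutative rational functions and Waring problems, \emph{Selecta Math.} \textbf{31} (2025), Paper No. 97; arXiv:2401.11564.

\bibitem{C} Q. Chen, A note on the image of polynomials and Waring type problems on upper triangular matrix algebras, arXiv:2305.11734.

\bibitem{E} \emph{Eigenvalues of noncommutative rational functions}, preprint, arXiv:2612.35832.

\bibitem{GM} I.\,G. Gargate, T.\,C. de Mello, Images of multilinear polynomials on $n\times n$ upper triangular matrices over infinite fields, arXiv:2106.12726.

\bibitem{LST} M. Larsen, A. Shalev, P.\,H. Tiep, The Waring problem for finite simple groups, \emph{Ann. of Math.} \textbf{174} (2011), 1885--1950.

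\bibitem{PP} S. Panja, S. Prasad, The image of polynomials and Waring type problems on upper triangular matrix algebras, arXiv:2206.08827.

\bibitem{Ro} L.\,H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, 1980.

\bibitem{RV} L.\,H. Rowen, U. Vishne, Makar-Limanov's problem on values of polynomials on matrices, arXiv:2510.16825.

\bibitem{Sh} A. Shalev, Word maps, conjugacy classes, and a noncommutative Waring-type theorem, \emph{Ann. of Math.} \textbf{170} (2009), 1383--1416.

\end{thebibliography}

\end{document}
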